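\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\NDLTL}{\mbox{\textrm{ND-LTL}}}
\newcommand{\ND}[1]{\NDLTL^{#1}}
\newcommand{\op}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\X}{\op{X}}
\newcommand{\Y}{\op{Y}}
\newcommand{\U}{\op{U}}
\newcommand{\Si}{\op{S}}
\newcommand{\Rl}{\op{R}}
\newcommand{\G}{\op{G}}
\newcommand{\F}{\op{F}}
\newcommand{\C}{\op{C}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\new}{\mathit{new}}
\newcommand{\done}{\mathit{done}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\wrap}{\mathrm{wrap}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}

\title{Ordered Navigation on Infinite Data Words:\\
The Exact Border of Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study satisfiability of ND-LTL, the temporal logic of Decker, Habermehl,
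Leucker and Thoma for words with tree-ordered data attributes. Its future
fragment has been regarded as decidable over infinite words. We show that it is
$\Pi^0_1$-complete, already for two attributes, and determine exactly where
decidability holds. Fix the attribute order and a bound $r$ on the distance at
which data can be compared directly. The fragment is then decidable if and only
if $r=0$, or all attributes are incomparable, or $r=1$ and the order branches
only on its last level. In these cases we reduce infinite to finite words
without increasing the nesting depth. From depth two on, the problem turns out
to be equivalent to coverability in nested counter systems of the same depth.
Our upper bounds hold for larger fragments, which may also navigate in the
opposite direction under negation. Finally, over infinite words the past
fragment is $\Sigma^0_1$-complete and the full logic is $\Sigma^1_1$-complete.
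\end{abstract}

\section{Introduction}

A trace of a system with dynamically created components records at each step an
action and the identifiers of the components involved. Identifiers are often
hierarchical: a request belongs to a session, and a session to a client. Such
traces are multi-attributed data words with ordered attributes. For a system
that is not meant to stop they are infinite, and their specifications include
liveness properties.

Decker, Habermehl, Leucker and Thoma~\cite{DHLT} designed the logic \NDLTL{} for
this setting. Its quantifier $\C^h_x$ binds the value of attribute $x$ together
with the values of all smaller attributes, and moves by $h$ positions. We call
$h$ the \emph{shift}. Class operators then navigate along the occurrences of the
bound tuple. The main theorem of~\cite{DHLT} (Theorem~7) states that the
fragment $\ND-$, whose class operators look into the past, is decidable over
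finite words, and that the fragment $\ND+$, whose class operators look into the
future, is decidable over finite \emph{and infinite} words.

\paragraph{Contributions.}
We first show that the claim about infinite words is false. Two attributes $x<y$
and the single shifted test $\C^2_x@x$ make $\ND+$ undecidable
(Theorem~\ref{thm:lower}). Remark~\ref{rem:gap} locates the gap in the earlier
argument.

We then replace the claim by a classification that covers every tree order $A$
of attributes and every bound $r$ on the shifts (Theorem~\ref{thm:main} and
Table~\ref{tab:overview}). Call $(A,r)$ \emph{narrow} if $r=0$, or $A$ is an
antichain, or $r=1$ and $A$ has just one attribute on each level but the last.
Over infinite words, $\ND+$ is decidable for narrow pairs and $\Pi^0_1$-complete
for all others.

For narrow pairs we obtain more than decidability. An elementary reduction turns
the question about infinite words into one about finite words of the same
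nesting depth $k$. For $k\ge2$, satisfiability is therefore equivalent to
coverability in $k$-nested counter systems ($k$-NCS), and it is
$\mathbf F_{\varepsilon_0}$-complete when the depth is not fixed.

All upper bounds are proved for larger fragments $\ND\to\supseteq\ND+$ and
$\ND\gets\supseteq\ND-$, in which class operators of the opposite direction may
occur negatively. This also extends the finite-word part of the theorem
of~\cite{DHLT}.

\begin{table}[t]
\centering
\caption{Satisfiability for an attribute order $A$ of depth $k\ge2$ and shifts
bounded by~$r$. The entry $k$-NCS means equivalence to coverability in $k$-NCS
under elementary reductions. The other entries mean completeness.}
\label{tab:overview}
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{l|c|cc}
 & finite words & \multicolumn{2}{c}{infinite words}\\
 & & $(A,r)$ narrow & otherwise\\\hline
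$\ND+$, $\ND\to$ & $k$-NCS & $k$-NCS & $\Pi^0_1$\\
$\ND-$, $\ND\gets$ & $k$-NCS & $\Sigma^0_1$ & $\Sigma^0_1$\\
\NDLTL & $\Sigma^0_1$ & $\Sigma^1_1$ & $\Sigma^1_1$
\end{tabular}
\end{table}

\paragraph{Related Work.}
For incomparable attributes, \NDLTL{} is the decidable logic BD-LTL of Kara,
Schwentick and Zeume~\cite{KSZ}. Its future and past fragments are
\textsc{2ExpSpace}-complete~\cite{DHLT}, with hardness inherited from the logic
of repeating values~\cite{DFP}. Undecidability of full \NDLTL{}, and of $\ND-$
over infinite words, is stated in~\cite{DHLT} without exact degrees.

Decker and Thoma~\cite{DT} study Freeze LTL with ordered attributes through
nested counter systems, and they note that their results raise the lower bounds
for \NDLTL. They still list decidability over infinite words as a difference
between $\ND+$ and Freeze LTL. The complexity bounds for nested counter systems
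that we use are due to Balasubramanian and Schmidt~\cite{BS}, who also repair
the lower bound of~\cite{DT}. We transfer these bounds and do not improve them.

Demri and Lazi\'c~\cite{DL} proved one-register Freeze LTL $\Pi^0_1$-complete
over infinite words, using counter machines with incrementing errors and ideas
from~\cite{Mayr,OW}. We use the same source of hardness and a similar argument
for membership in $\Pi^0_1$. Representing a counter by a pair of nested
attributes is an idea of~\cite{DHLT}.

Our automata are a variant of nested data automata~\cite{DHLT} and nested class
memory automata~\cite{CMO}. Cutting a run where only recurrent transitions
remain, and scheduling the classes on the rest, goes back to~\cite{BDMSS,DHLT}.
Certifying inequalities by colours is known from~\cite{BjS}. What we add is the
treatment of values that are held over several steps, and the passage to finite
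words at equal depth.

\paragraph{Example.}
Let attributes $\mathit{ses}<\mathit{id}$ identify a session and a request in
it. The formulae
\[
\G(\mathit{req}\to\C^0_{\mathit{id}}(\top\U^=\mathit{ans})),\qquad
\G\F\C^0_{\mathit{ses}}\neg\Y^=\top,\qquad
\G(\mathit{lock}\to\C^1_{\mathit{ses}}@\mathit{ses})
\]
say that all requests are answered, that new sessions keep arriving, and that a
session taking the lock also makes the next step. The second is in $\ND\to$ but
not in $\ND+$. Specifications of this kind are decidable over infinite traces.
Decidability is lost if we allow shifts by two, or add one attribute
incomparable to both.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $\Gamma^\infty=\Gamma^*\cup\Gamma^\omega$. An
\emph{$\infty$-automaton} is a finite automaton with final states for finite
words and B\"uchi states for infinite words. Its language is called
\emph{regular}. In a forest, the roots have \emph{level}~$1$.

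\subsubsection{Data Words.}
Let $\Delta$ be an infinite set of data values and $AP$ a finite set of
propositions. The attributes form a \emph{tree order} $A$, i.\,e., a finite
non-empty partial order in which the elements below any element form a chain. We
view $A$ as a forest and call its largest level the \emph{depth}. A \emph{data
word} is a non-empty sequence
$w=(a_0,\mathbf d_0)(a_1,\mathbf d_1)\dots\in(2^{AP}\times\Delta^A)^\infty$. If
$x_1<\dots<x_n=x$ are the attributes up to $x$, the \emph{$x$-tuple} at position
$i$ is $w_i[x]=(\mathbf d_i(x_1),\dots,\mathbf d_i(x_n))$. A tuple
$d\in\Delta^+$ \emph{occurs} at $i$ if $d=w_i[x]$ for some $x\in A$.

\subsubsection{\NDLTL.}
Position formulae $\varphi$ and class formulae $\psi$ are given by
\begin{align*}
\varphi&::=p\mid\neg\varphi\mid\varphi\land\varphi\mid\X\varphi\mid\Y\varphi
 \mid\varphi\U\varphi\mid\varphi\Si\varphi\mid\C^h_x\psi,\\
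\psi&::=\varphi\mid @x\mid\neg\psi\mid\psi\land\psi\mid\X^=\psi\mid\Y^=\psi
 \mid\psi\U^=\psi\mid\psi\Si^=\psi,
\end{align*}
where $p\in AP$, $x\in A$, and $h\in\mathbb Z$ is written in unary. Boolean and
LTL operators have their usual meaning and abbreviations. For the others
we follow~\cite{DHLT}:\footnote{For \NDLTL, \cite{DHLT} prints $0<i+h$ in the
first clause. We read $0\le i+h$, as in its definition of BD-LTL.}
\[
\begin{array}{lcl}
(w,i)\models\C^h_x\psi&\text{ iff }&0\le i+h<|w|\text{ and }
  (w,i+h,w_i[x])\models\psi,\\
(w,i,d)\models\varphi&\text{ iff }&(w,i)\models\varphi,\\
(w,i,d)\models @x&\text{ iff }&w_i[x]=d,\\
(w,i,d)\models\X^=\psi&\text{ iff }&d\text{ has a first occurrence }j>i,
  \text{ and }(w,j,d)\models\psi,\\
(w,i,d)\models\psi_1\U^=\psi_2&\text{ iff }&(w,j,d)\models\psi_2
  \text{ for an occurrence }j\ge i\text{ of }d,\text{ and}\\
 &&(w,j',d)\models\psi_1\text{ for all its occurrences }i\le j'<j.
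\end{array}
\]
The past operators $\Y^=$ and $\Si^=$ are symmetric. A word $w$ is a
\emph{model} of $\varphi$ if $(w,0)\models\varphi$.

\subsubsection{Nested Counter Systems.}
A \emph{$k$-NCS}~\cite{DT} has finitely many states and rules
$(p_0,\dots,p_m)\to(q_0,\dots,q_n)$ with $m,n\le k$. It rewrites unordered trees
labelled by states. A rule applies to a path $v_0,\dots,v_m$ from the root that
is labelled $p_0,\dots,p_m$. It relabels $v_l$ by $q_l$ for $l\le\min(m,n)$. If
$n>m$, it attaches to $v_m$ a new path labelled $q_{m+1},\dots,q_n$. If $n<m$,
it deletes the subtree at $v_{n+1}$.

\emph{Coverability} asks, for given states $q_{\mathrm{in}}\ne q_{\mathrm f}$,
whether a tree with root label $q_{\mathrm f}$ is reachable from the single node
$q_{\mathrm{in}}$. The usual version with an initial and a target tree reduces
to this one, by rules that build the former and mark a copy of the latter. Let
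$\Omega_1=\omega$ and $\Omega_{k+1}=\omega^{\Omega_k}$. In terms of the
fast-growing classes~\cite{Schmitz}, coverability in $k$-NCS is in
$\mathbf F_{\Omega_k}$, in $2k$-NCS it is $\mathbf F_{\Omega_k}$-hard, and for
unbounded $k$ it is $\mathbf F_{\varepsilon_0}$-complete~\cite{BS,DT}. A $1$-NCS
is a vector addition system with states, so for $k=1$ the problem is in
\textsc{ExpSpace}~\cite{Rackoff}.

\section{Ordered Navigation with Bounded Shifts}\label{sec:lower}

We now define the fragments and prove all lower bounds.

\begin{definition}[Fragments]
In $\ND+$ the operators $\Y^=$ and $\Si^=$ do not occur. In $\ND\to$ they occur
only under an odd number of negations. The fragments $\ND-$ and $\ND\gets$
restrict $\X^=$ and $\U^=$ in the same way. Appending $(A,r)$ to the name of a
logic restricts it to the attribute order $A$ and to shifts $|h|\le r$.
\end{definition}

\begin{definition}[Narrow pairs]
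A tree order of depth $k$ is a \emph{broom} if it has exactly one attribute on
each level below $k$. A pair $(A,r)$ is \emph{narrow} if $r=0$, or $A$ has depth
one, or $r=1$ and $A$ is a broom.
\end{definition}

If $(A,r)$ is not narrow, a formula can hold two tuples for an unbounded time
while navigating on their extensions. This is enough to move counter contents
from one tuple to the other.

For a finite set $C$ of counters let
$\Gamma=\{\inc_c,\dec_c\mid c\in C\}\cup\{\#\}$. A \emph{round word} is a word
$u_0\#u_1\#\dots\in\Gamma^\omega$ in which no $u_n$ contains $\#$. We call
$u_n\#$ \emph{round}~$n$. Let $\mathbf a_n(c)$ and $\mathbf b_n(c)$ be the
numbers of letters $\dec_c$ and $\inc_c$ in $u_n$, and let
$\mathbf b_{-1}=\mathbf 0$. So a round reads the counter values $\mathbf a_n$
and writes the values $\mathbf b_n$. The word is \emph{gainy} if
$\mathbf a_n\ge\mathbf b_{n-1}$ for all $n\ge0$, \emph{lossy} if
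$\mathbf a_n\le\mathbf b_{n-1}$ for all $n\ge 0$, and \emph{exact} if it is
both.

\begin{lemma}\label{lem:rounds}
Deciding whether a B\"uchi automaton accepts a gainy, a lossy or an exact round
word is hard for $\Pi^0_1$, $\Sigma^0_1$ and $\Sigma^1_1$, respectively.
\end{lemma}
This restates known results on counter machines~\cite{DL,Mayr,AH}.
Appendix~\ref{apx:lower} gives a proof.

\begin{lemma}[Encoding rounds]\label{lem:encoding}
Let $A$ have depth at least two. From a B\"uchi automaton $\cB$ over $\Gamma$ one
can compute formulae
\begin{itemize}
\item $\Phi^+\in\ND+(A,r)$, provided that $(A,r)$ is not narrow,
\item $\Phi^-\in\ND-(A,0)$, and
\item $\Phi\in\NDLTL(A,0)$,
\end{itemize}
that have an infinite model iff $\cB$ accepts a gainy, a lossy and an exact
round word, respectively.
\end{lemma}

\begin{proof}
The \emph{layout} of a round word replaces each letter by two positions, one
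carrying the letter and one blank. In round $n$, the letters $\dec_c$ and $\#$
are put on positions congruent to $n$ modulo $2$, and the letters $\inc_c$ on
the other parity. \emph{Epoch} $n$ consists of the positions congruent to $n$
that come after the $\#$ of round $n-2$ (if $n\ge2$), up to and including the
$\#$ of round $n$. The epochs partition the positions. Epoch $n$ contains the
increments of round $n-1$, then the decrements of round $n$, and no other
increments or decrements.

Let $\Phi_\cB$ be an LTL formula describing the layouts of round words accepted
by $\cB$. It uses auxiliary propositions for a run of $\cB$, a proposition
$\mathit{odd}$ for the parity, and a proposition $\mathit{first}$ for the first
position of each epoch. For attributes $x<y$ on consecutive levels we will
enforce:
\begin{equation}\label{eq:epoch}
w_i[x]=w_j[x]\quad\text{iff}\quad i\text{ and }j\text{ are in the same epoch.}
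\end{equation}
The counting is done by
\[
\Phi_\inc=\bigwedge_{c}\G\bigl(\inc_c\to\C^0_y\X^=(@y\land\dec_c)\bigr),\quad
\Phi_\dec=\bigwedge_{c}\G\bigl(\dec_c\to\C^0_y\Y^=(@y\land\inc_c)\bigr).
\]
Assume \eqref{eq:epoch} and $\Phi_\inc$. Map each position with $\inc_c$ to the
next occurrence of its $y$-tuple. That position carries $\dec_c$. It has the
same $y$-tuple, hence the same $x$-tuple, and so lies in the same epoch. The map
is injective, since a position is the last occurrence of the $y$-tuple of its
image before that image. So the round word is gainy. Symmetrically,
\eqref{eq:epoch} and $\Phi_\dec$ make it lossy.

\emph{The future fragment.} If $r\ge2$, take any $x<y$ on consecutive levels and
let $\mathit{hold}=\C^2_x@x$. Otherwise $r=1$ and $A$ is not a broom. The least
level with two attributes is then not the last one. Let $x$ be the attribute of
that level on a longest chain, $y$ its successor on the chain, and $z\neq x$
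another attribute of the level of $x$. The same attributes lie below $x$ and
below $z$. Let $\mathit{hold}=\C^1_x(@z\land\C^1_z@x)$. In both cases
$\mathit{hold}$ at $i$ implies $w_i[x]=w_{i+2}[x]$. Define
\[
\Phi^+=\Phi_\cB\land\G(\neg\#\to\mathit{hold})\land
\G(\#\to\C^0_x\neg\X^=\top)\land\Phi_\inc .
\]
In a model, the $x$-tuple is constant on each epoch and never occurs after the
end of that epoch. This gives \eqref{eq:epoch}, so the round word is gainy.

Conversely, take the layout of a gainy word accepted by $\cB$. Keep the
attributes below $x$ constant and give $x$ its own value in each epoch. Let the
$j$-th $\inc_c$ and the $j$-th $\dec_c$ of an epoch share a value of $y$ that is
used nowhere else. If $z$ is in use, give it at position $i$ the value of $x$ at
$i+1$. Make all remaining values fresh. The result satisfies $\Phi^+$.

\emph{The past fragment and the full logic.} Take any $x<y$ on consecutive
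levels. Let $\Phi^-$ be the conjunction of $\Phi_\cB$, $\Phi_\dec$,
$\G(\mathit{first}\to\C^0_x\neg\Y^=\top)$ and
\[
\G\bigl(\neg\mathit{first}\land\pi\to\C^0_x\Y^=(@x\land\pi\land\neg\#)\bigr)
\qquad\text{for }\pi\in\{\mathit{odd},\neg\mathit{odd}\}.
\]
We show \eqref{eq:epoch} for all $j<i$ by induction on $i$. If $i$ starts an
epoch, its $x$-tuple is new. Otherwise the last earlier occurrence $j$ of
$w_i[x]$ has $w_j[x]=w_i[x]$, has the parity of $i$, and does not carry $\#$. If
$j$ were in an earlier epoch, the $\#$ of that epoch would be an occurrence
between $j$ and $i$. So $j$ is in the epoch of $i$, and the induction hypothesis
gives the claim. Models of $\Phi^-$ therefore describe lossy words, and models
of $\Phi=\Phi^-\land\Phi_\inc$ describe exact ones. For the converse, assign the
data as above, without $z$.\qed
\end{proof}

\begin{theorem}[Undecidability]\label{thm:lower}
Let $A$ have depth at least two. Over infinite words, satisfiability is
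$\Pi^0_1$-hard for $\ND+(A,r)$ unless $(A,r)$ is narrow. It is $\Sigma^0_1$-hard
for $\ND-(A,0)$ and $\Sigma^1_1$-hard for $\NDLTL(A,0)$.
\end{theorem}

The formula $\Phi$ also shows that $\NDLTL(A,0)$ is $\Sigma^0_1$-hard over finite
words. It suffices to let $\Phi_\cB$ describe the halting computations of a
counter machine, followed by one round of decrements only.

\begin{remark}\label{rem:gap}
In~\cite{DHLT}, shifted comparisons are checked by a register automaton, which
is then absorbed into a data automaton (Lemma~3, ``Simulating RA'', and its
nested version in the appendix). Store and free operations on a register are
made to alternate, and a suffix-closed class automaton checks that each stored
value is freed later. On a finite word this forces the $n$-th stored value to be
freed by the $n$-th free operation. On an infinite word it may be freed by the
$(n+1)$-st, for every $n$, while the first free operation acts on an unrelated
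value. Hence $\mathit{hold}$ is not enforced. The objection does not concern
finite words, nor the emptiness results of~\cite{DHLT} for automata without
registers.
\end{remark}

The lower bound in the decidable cases needs no shifts. Its proof is in
Appendix~\ref{apx:lower}.

\begin{lemma}[Encoding NCS]\label{lem:ncs-lower}
Let $A$ have depth $k$. Coverability in $k$-NCS reduces in polynomial time to
satisfiability of $\ND-(A,0)$ over finite words, and to satisfiability of
$\ND+(A,0)$ over finite as well as over infinite words.
\end{lemma}

\section{Deciding Satisfiability for Narrow Pairs}\label{sec:upper}

We introduce automata in which holding a value is part of the model. We then
reduce their infinite runs to finite ones, and finally translate the logic.

\subsection{Tile Automata}

Fix a finite set $S$ of states and a subset $U$ of \emph{urgent} states. A
\emph{$k$-tile} is a finite, possibly empty forest with at most $k$ levels. Each
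node has a \emph{source} and a \emph{target} in $S$ and may be \emph{accepting}.
The nodes with an urgent source must have pairwise distinct sources and be
closed under ancestors. Labelled by their sources, they form the \emph{source
front}. The same is required for targets, which gives the \emph{target front}.

\begin{definition}[Tile automaton]
A \emph{$k$-tile automaton} $\cT=(S,U,I,F,L)$ has sets $I,F\subseteq S\setminus U$
of initial and final states and a regular language $L$ of finite and infinite
words over finitely many $k$-tiles, given by an $\infty$-automaton. It is
\begin{itemize}
\item \emph{suffix-closed} if $I=S\setminus U$,
\item \emph{prefix-closed} if $F=S\setminus U$ and all nodes are accepting,
\item \emph{thin} if, in each tile, a node of level less than $k$ with an urgent
source or target is the only node of its level.
\end{itemize}
\end{definition}

A \emph{configuration} $c$ assigns states to a finite set of tuples of length at
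most $k$ that is closed under non-empty prefixes. We view it as a labelled
forest, and write $s(c')$ for a tree with root label $s$ above the forest $c'$.
An \emph{embedding} $e$ of a tile maps its nodes injectively to tuples, sending
roots to tuples of length one and children to extensions by one value. We say
that node $v$ \emph{visits} $e(v)$. The embedding yields a \emph{step} from $c$
if
\begin{enumerate}[(S1)]
\item for each node $v$, either $c(e(v))$ is the source of $v$, or $c(e(v))$ is
undefined and the source of $v$ is initial, and
\item every tuple that has an urgent state in $c$ is visited.
\end{enumerate}
The step assigns to each $e(v)$ the target of $v$ and changes nothing else. A
\emph{run} on a word of tiles takes one step for each tile. It is
\emph{accepting} if every tuple that ever has a state is either visited finitely
often and stays in a final state, or visited infinitely often by accepting
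nodes. A language is \emph{realisable from $c$} if one of its words has an
accepting run from $c$. The automaton \emph{accepts} the words of $L$ that have
an accepting run from the empty configuration.

A word of tiles is \emph{coherent} if the target front of each tile is the source
front of the next. Every word that has a run is coherent. In a coherent word we
\emph{link} a node with an urgent target to the node of the next tile that has
this state as its source. Linked nodes visit the same tuple in every run.

\begin{lemma}[Finite words]\label{lem:finite}
Whether a suffix-closed or prefix-closed $k$-tile automaton accepts a finite
word reduces in polynomial time to coverability in $k$-NCS.
\end{lemma}

\begin{proof}
Restrict $L$ to finite coherent words whose first source front and last target
front are empty. On such words (S2) follows from (S1) by induction. Indeed, a
tile has as many urgent sources as there are urgent tuples, and none of these
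sources is initial. A sequence of embeddings is thus an accepting run iff, for
each tuple, the nodes visiting it form a path from $I$ to $F$. This condition is
symmetric in time. Reversing the words, and exchanging sources with targets and
$I$ with $F$, we may assume $F=S\setminus U$. Then every run is accepting.

The NCS keeps the state of the automaton for $L$ in its root and the
configuration below it. It executes a tile $t$ in two passes, whose progress is
also kept in the root. The first pass treats the nodes $v$ of $t$ top-down. One
rule follows the marked path to the parent of $v$. It either relabels a child
carrying the source of $v$ by the mark $v$ or, if that source is initial, creates
a child marked $v$. The second pass replaces the marks bottom-up by the targets.
Between tiles, the root may move from a final state of the automaton to
$q_{\mathrm f}$.\qed
\end{proof}

For infinite words and without thinness, well-quasi-orders give the following
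bounds. The proof is in Appendix~\ref{apx:upper}.

\begin{lemma}[Infinite words]\label{lem:arith}
Whether a tile automaton accepts an infinite word is in $\Pi^0_1$ for
suffix-closed automata and in $\Sigma^0_1$ for prefix-closed automata.
\end{lemma}

\subsection{From Infinite to Finite Words}

\begin{theorem}[Finite witnesses]\label{thm:witness}
From a thin suffix-closed $k$-tile automaton $(S,U,I,F,L)$ one can compute, in
elementary time, a suffix-closed $k$-tile automaton whose language $L^\fin$
contains only finite words and has the following property. For every
configuration $c$ over $S$, the language $L$ is realisable from $c$ iff $L^\fin$
is.
\end{theorem}

The rest of this subsection proves the theorem by induction on $k$. The new
automaton has additional urgent states $\star_2,\dots,\star_k$ and two
additional non-urgent states. The state $\new$ is never a target. The state
$\done$ is final and never a source.

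We put the finite words of $L$ into $L^\fin$ unchanged, so only its infinite
words need attention. Let $\cA$ be the automaton for $L$, and let $P_p$ be the
set of finite words that lead $\cA$ from an initial state to $p$. An
\emph{episode} of a coherent word is a maximal sequence of linked roots, possibly
a single root. The idea is that episodes of the same kind are interchangeable,
and that a kind which recurs forever can serve any number of tuples.

\begin{lemma}[Scheduling]\label{lem:schedule}
Consider countably many \emph{slots}, each with a finite interval of $\mathbb N$
and a type from a finite set $E$. Assume that each type has slots starting
arbitrarily late. Let $N\in\mathbb N$ and $J_1,\dots,J_m\in E^\infty$, and let
$J_e\in eE^\infty$ for each $e\in E$. Then the slots can be partitioned into
\emph{chains}, in which each slot starts after the previous one has ended, as
follows. There are $m$ possibly empty chains that start after $N$ and have the
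type sequences $J_1,\dots,J_m$. Every other chain has a type sequence $J_e$.
\end{lemma}

\begin{proof}
Enumerate the slots and begin with $m$ empty chains. At stage $n$, if slot $n$ is
unassigned and has type $e$, let it start a new chain for $J_e$. Then extend each
incomplete chain by an unassigned slot of the next required type that starts
late enough. Such a slot exists, since only finitely many are assigned at any
stage.\qed
\end{proof}

\subsubsection{Depth One.}
Let $k=1$. Episodes may overlap, but their nodes have no children. An episode is
\emph{inherited} if its first source is urgent. Any other finite episode has a
\emph{type} $(s,b,s')$, where $s$ is its first source, $s'$ is its last target,
and $b\in\{0,1\}$ tells whether it contains an accepting node.

Let $E$ be a set of types. A non-urgent state $s$ is \emph{$E$-good} if some
sequence of types from $E$ forms a path from $s$ that either ends in $F$ or has
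$b=1$ infinitely often. The empty sequence shows that final states are good. A
\emph{plan} $(p,Z,E)$ consists of a state $p$ of $\cA$, a set $Z\subseteq U$ and a
set $E$ of types such that the following hold.
\begin{enumerate}[({A}1)]
\item For every $(s,b,s')\in E$, the state $s'$ is $E$-good.
\item From $p$, the automaton $\cA$ accepts a coherent infinite word $V$ with
first source front $Z$, in which
\begin{itemize}
\item all non-inherited episodes are finite and have types in $E$,
\item each type in $E$ occurs infinitely often, and
\item each inherited episode ends in an $E$-good state or contains infinitely
many accepting nodes.
\end{itemize}
\end{enumerate}
Plans can be recognised in exponential time. Goodness is a property of a finite
graph. For (A2) we test emptiness of a B\"uchi automaton that runs $\cA$ and stores,
for each state of the current front, the partial type of its episode, whether
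that episode is inherited, and a breakpoint bit~\cite{MH}.

\begin{lemma}\label{lem:depth1}
An infinite word of $L$ has an accepting run from $c$ iff there are a plan
$(p,Z,E)$ and a run from $c$ on a word of $P_p$ whose last configuration $c'$ has
exactly one tuple in each state of $Z$ and all other tuples in $E$-good states.
\end{lemma}

\begin{proof}
($\Rightarrow$) Let $E$ be the set of types that occur infinitely often. There
are at most $|U|$ infinite episodes. Cut the run after the start of all of them,
and of all finite episodes whose type is not in $E$. Let $p$, $Z$ and $c'$ be the
state of $\cA$, the front and the configuration at the cut, and let $V$ be the
remaining word. Whenever a tuple is in a non-urgent state at or after the cut,
the types of its remaining episodes show that this state is $E$-good. This gives
(A1), (A2) and the condition on $c'$.

($\Leftarrow$) We embed $V$. The inherited episodes visit the urgent tuples of
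$c'$. Let $N$ be a time by which the finite ones among them have ended. The other
episodes are the slots. Every tuple of $c'$ without an infinite inherited episode
is in a good state, at once or after its inherited episode. Let $J_1,\dots,J_m$
be the witnessing sequences. For $e\in E$, let $J_e$ be $e$ followed by a witness
for (A1). Apply Lemma~\ref{lem:schedule}. Assign the first $m$ chains to their
tuples and a fresh value to each other chain, which is allowed because all
non-urgent states are initial. Episodes of one chain do not overlap, so the
embeddings are injective. The run is accepting by the choice of the sequences and
by (A2).\qed
\end{proof}

Write $\langle s\rangle$ for the one-node tile with source $s$ and target $\done$,
and $t_Z$ for the disjoint union of the $\langle u\rangle$ with $u\in Z$. By
Lemma~\ref{lem:depth1}, it suffices to add to $L^\fin$, for each plan, the
language
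\begin{equation}\label{eq:depth1}
P_p\cdot t_Z\cdot\{\langle s\rangle\mid s\text{ is $E$-good}\}^* .
\end{equation}

\subsubsection{Removing and Adding a Level.}
Let $k\ge2$. We use two operations that preserve regularity.

Let $M$ be a regular set of words of thin $k$-tiles that are trees, and let
$s\in S$. Keep the words whose roots form a path from $s$ that ends in $F$ or has
infinitely many accepting nodes. Deleting their roots gives a thin language
$\partial_sM$ of $(k-1)$-tiles, to which the induction hypothesis applies. Call a
run \emph{local} if all roots visit the same tuple. By definition,
\begin{itemize}
\item[(D)] $\partial_sM$ is realisable from $c$ iff some word of $M$ has an
accepting local run from the tree $s(c)$.
\end{itemize}

Now let $K$ be a set of finite words of $(k-1)$-tiles. For $t_1\dots t_n\in K$,
append an empty tile and put a new root above each of the $n+1$ tiles. Let these
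roots form the path $s,\star_k,\dots,\star_k,\done$. The set $\wrap_s(K)$
consists of the results, except those that violate the definition of a tile. (An
omitted word either has $s\notin U$ and an urgent source in $t_1$, or has a tile
that no run can use.) The new roots form one episode. Hence
\begin{itemize}
\item[(W)] a run on a word of $\wrap_s(K)$ is local, and it leaves the tuple
visited by the roots in the state $\done$. If this tuple starts as the root of
$s(c)$, and $c$ has no urgent state in case $s\notin U$, then its whole tree can
be made final iff $K$ is realisable from $c$.
\end{itemize}

\subsubsection{Words with an Infinite Episode.}
By thinness, such a word ends in an infinite sequence of trees whose roots have
urgent sources and targets. Let $M_p$ be the set of these sequences that $\cA$
accepts from $p$. By (D), the set $M_p$ is realisable from $c'$ iff $c'$ consists
of one tree $u(c'')$, with $u\in U$ and $\partial_uM_p$ realisable from $c''$, and
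of further trees that carry only final states. By (W) and the induction
hypothesis, this case is covered by adding to $L^\fin$ the languages
\begin{equation}\label{eq:infinite}
P_p\cdot\wrap_u\bigl((\partial_uM_p)^\fin\bigr)
\qquad(p\text{ a state of }\cA,\ u\in U).
\end{equation}

\subsubsection{Words without an Infinite Episode.}
A \emph{long block} is a coherent word of at least two trees whose roots form one
episode from a non-urgent source to a non-urgent target. By thinness, a coherent
infinite word without an infinite episode factorises, from some point on, into
long blocks and tiles without urgent states. Between two factors no tuple is
urgent.

We define a graph on the states of $\cA$. Each edge has finitely many
\emph{ports} $\sigma$, and each port has a regular set $M_\sigma$ of non-empty
finite words of trees.
\begin{itemize}
\item A transition $(p,t,p')$ of $\cA$ on a tile without urgent states is an edge.
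It is accepting if $p'$ is a B\"uchi state. It has one port for each tree $\tau$ of
$t$, with $M_\sigma=\{\tau\}$.
\item Each triple $(p,b,p')$ with $b\in\{0,1\}$ is an edge. It is accepting if
$b=1$. It has one port, and $M_\sigma$ consists of the long blocks that label a
path from $p$ to $p'$ which, if $b=1$, enters a B\"uchi state.
\end{itemize}
A \emph{plan} is now a pair $(p,E)$, where $E$ is the edge set of a closed walk
through $p$ that contains an accepting edge. With $\sigma$ ranging over the ports
of $E$, let
\[
M_E=\Bigl(\bigcup_\sigma M_\sigma\Bigr)^{\!\infty}
\qquad\text{and}\qquad
N_{E,\sigma}=\bigcup_{s\in S\setminus U}\partial_s(M_\sigma M_E).
\]
For a plan $(p,E)$ and a configuration $c'$, consider the following properties.
\begin{enumerate}[(B1)]
\item There is a run from $c$ to $c'$ on a word of $P_p$, and $c'$ has no urgent
state.
\item For each tree $s(c'')$ of $c'$, the language $\partial_sM_E$ is realisable
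from $c''$.
\item For each port $\sigma$ of $E$, the language $N_{E,\sigma}$ is realisable
from the empty configuration.
\end{enumerate}

\begin{lemma}\label{lem:plans}
An infinite word of $L$ without an infinite episode has an accepting run from $c$
iff (B1)--(B3) hold for some plan $(p,E)$ and some $c'$.
\end{lemma}

\begin{proof}
($\Rightarrow$) The factorisation and an accepting path of $\cA$ give an infinite
walk in the graph with infinitely many accepting edges. Let $E$ be the set of
edges that it uses infinitely often. Cut the run between two factors, at a point
after which only edges of $E$ are used. This yields a plan $(p,E)$ and a
configuration $c'$ satisfying (B1).

Fix a tuple of length one. The trees that visit it after the cut form a word of
$M_E$, and the run restricts to an accepting local run on that word. By (D) this
gives (B2). For (B3), take a use of the port $\sigma$ after the cut and the tuple
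visited there. The trees visiting this tuple from then on form a word of
$M_\sigma M_E$ with an accepting local run. When that run starts, no tuple is
urgent, so all current states are initial. The same embeddings are therefore an
accepting run from the empty configuration.

($\Leftarrow$) Repeat the closed walk forever. For each $n$ and each port $\sigma$
of its $n$-th edge, create a slot of type $\sigma$ with interval $\{n\}$. By (B2)
and (D), each tree of $c'$ has an accepting local run on a word of $M_E$. Fix a
factorisation of this word, which gives a sequence $J_i$ of ports. In the same
way (B3) gives, for each port $\sigma$, an accepting local run from the empty
configuration and a sequence $J_\sigma$ that starts with $\sigma$. Apply
Lemma~\ref{lem:schedule}.

Every chain now has a local run whose factors correspond to its slots. Leave the
runs of the first $m$ chains on their trees. For each other chain, rename the
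first component of all tuples to a value that is used only for this chain. Fill
every slot with its factor and with the embeddings of that factor. An edge
$(p_1,t,p_2)$ receives all trees of $t$, and an edge $(p_1,b,p_2)$ receives a long
block that labels a corresponding path. So $\cA$ accepts the resulting word from
$p$.

Slots of the same edge occurrence lie in different chains, so the embeddings are
injective. The tuples of a chain evolve exactly as in its local run, which gives
(S1) and acceptance. They are urgent only inside a factor, and the tiles of a
factor are consecutive. This gives (S2).\qed
\end{proof}

For each plan we add to $L^\fin$ the language
\begin{equation}\label{eq:plans}
P_p\cdot t_\emptyset\cdot
\Bigl(\bigcup_{s\in S\setminus U}\wrap_s\bigl((\partial_sM_E)^\fin\bigr)\Bigr)^{\!*}
\cdot\prod_\sigma\wrap_\new\bigl(N_{E,\sigma}^{\,\fin}\bigr),
\end{equation}
where $t_\emptyset$ is the empty tile and the product is a concatenation over the
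ports of $E$. The empty tile checks that the configuration $c'$ reached by the
prefix has no urgent state. Since $\done$ is never a source, different wrapped
factors work on different trees. Those with source $\new$ work on fresh trees. By
(W) and the induction hypothesis, \eqref{eq:plans} is therefore realisable from
$c$ iff there is a $c'$ such that (B1) and (B3) hold, and each tree of $c'$
satisfies the condition in (B2) or carries only final states. A tree of the
latter kind also satisfies that condition, by the empty word. With
Lemma~\ref{lem:plans} this proves the equivalence in Theorem~\ref{thm:witness}.

For an automaton of size $n$, the languages in \eqref{eq:infinite} and
\eqref{eq:plans} need $2^{n^{O(1)}}$ recursive calls on automata of size
$n^{O(1)}$. The recursion has depth $k$, so the construction is elementary in $n$
and $k$. This completes the proof of Theorem~\ref{thm:witness}.

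\subsection{From \NDLTL{} to Tile Automata}

\begin{lemma}[Translation]\label{lem:translation}
Let $A$ have depth $k$. From $A$, $r$ (in unary) and $\varphi\in\NDLTL(A,r)$ one
can compute in exponential time a $k$-tile automaton $\cT_\varphi$ that accepts a
finite (infinite) word iff $\varphi$ has a finite (infinite) model. It is
suffix-closed if $\varphi\in\ND\to$, prefix-closed if $\varphi\in\ND\gets$, and
thin if $(A,r)$ is narrow.
\end{lemma}

\begin{proof}
Push all negations to the atoms $p$ and $@x$. For the quantifier, use that
$\neg\C^h_x\psi$ holds at $i$ iff position $i+h$ does not exist or
$\C^h_x\neg\psi$ holds at $i$. We call $\X^=,\U^=,\Y^=,\Si^=$ \emph{strong} and
their duals \emph{weak}, and write $\Rl^=$ for the dual of $\U^=$. A formula of
$\ND\to$ now has no strong past operator, and a formula of $\ND\gets$ has no
strong future operator. Let $\Theta$ be the set of subformulae whose outermost
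operator is a class operator. For $\theta\in\Theta$, let $\theta^\circ$ be the
argument of $\theta$ if that operator is unary, and $\theta$ itself otherwise.

\emph{Gaps.} A tuple that occurs in a word has a \emph{gap} between any two
consecutive occurrences, one before its first occurrence, and one after its last
occurrence if there is one. A gap need not contain a position. It is
\emph{short} if it lies between two occurrences at distance at most $r$. A future
formula $\theta\in\Theta$ \emph{holds in a gap} if the gap is followed by an
occurrence satisfying $\theta^\circ$, or if $\theta$ is weak and no occurrence
follows. At a position inside a gap, $\theta$ is true iff it holds in the gap. At
an occurrence, $\theta$ is equivalent to its \emph{expansion}. Writing $g$ for
``$\theta$ holds in the following gap'', the expansion is $g$ for the unary
operators, $\psi_2\lor(\psi_1\land g)$ for $\psi_1\U^=\psi_2$, and
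$\psi_2\land(\psi_1\lor g)$ for $\psi_1\Rl^=\psi_2$. Past formulae are symmetric.

\emph{States.} A state is a triple $(G,\mu,\kappa)$. The set $G\subseteq\Theta$
lists formulae that are claimed to hold in the current gap. The component $\mu$ is
one of the $\U^=$-formulae of $\Theta$, and is omitted if there are none. The
\emph{tag} $\kappa$ is either a \emph{colour} from $[2r|A|+1]$ or a pair
$(x,j)\in A\times[r]$. States of the second kind are urgent. They stand for short
gaps of the tuple last seen $j$ steps ago at attribute $x$. A non-urgent state is
initial if $G$ contains no strong past formula, and final if $G$ contains no
strong future formula.

\emph{Annotations.} We use $k$-tiles with at most $(r+1)|A|$ nodes. An annotation
of such a tile consists of a letter from $2^{AP}$, a set $\Xi$ of subformulae of
the form $\C^h_x\psi$, a map $\lambda$ from $A$ to the nodes that preserves levels
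and parents, and a set $H_v\subseteq\Theta$ for each node $v$ in the image of
$\lambda$. These nodes are \emph{reading}, and the others are \emph{idle}.

In a word of annotated tiles, a position formula is \emph{claimed at $i$} if it is
true at $i$ when its maximal subformulae $\C^h_x\psi$ are treated as propositions
given by the sets $\Xi$. For $B\subseteq A$ and $G\subseteq\Theta$, the triple
$(i,B,G)$ \emph{claims} a class formula if that formula evaluates to true when
$@y$ means $y\in B$, a formula $\theta\in\Theta$ means $\theta\in G$, and a position
formula means that it is claimed at $i$. A reading node $v$ of tile $i$ claims
what $(i,\lambda^{-1}(v),H_v)$ claims.

The language $L$ consists of the non-empty coherent words that have an annotation
with the following properties.
\begin{enumerate}[(L1)]
\item An idle node leads from a state $(G,\mu,(x,j))$ to $(G,\mu,(x,j+1))$. If a
reading node $v$ has an urgent target, its tag is $(x,1)$, where $x$ is the first
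element of $\lambda^{-1}(v)$ in a fixed enumeration of $A$. No colour of a target
in tile $i$ is the colour of a source in tiles $i+1,\dots,i+r$.
\item Let $v$ be reading, with the set $G$ in its source and $G'$ in its target.
It claims $\theta^\circ$ for all future $\theta\in G$ and all past $\theta\in G'$.
For each $\theta\in H_v$ the expansion of $\theta$ is satisfied, where $\psi_l$
means that $v$ claims $\psi_l$, and $g$ means $\theta\in G'$ for future and
$\theta\in G$ for past formulae.
\item A reading node $v$ whose source has $\mu=\psi_1\U^=\psi_2$ is accepting iff
$\mu\notin H_v$ or $v$ claims $\psi_2$. An accepting node advances $\mu$ in a fixed
cyclic order, and any other node keeps it. Idle nodes are not accepting. If
$\Theta$ has no $\U^=$-formula, then instead all nodes are accepting.
\item The formula $\varphi$ is claimed at $0$. If $\C^h_x\psi\in\Xi$ in tile $i$,
then tile $i+h$ exists and the following holds. Follow the links from $\lambda(x)$
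in tile $i$ towards tile $i+h$ as far as possible. If they arrive at a reading
node of tile $i+h$, this node claims $\psi$. Otherwise $(i+h,\emptyset,G)$ claims
$\psi$, where $G$ is taken from the last reading node met, namely from its target
if $h>0$ and from its source if $h<0$.
\end{enumerate}
An automaton for $L$ guesses the annotation, remembers the last $2r+1$ annotated
tiles, and evaluates position formulae by the standard construction for LTL with
past. Its size is exponential.

\emph{From a model to a run.} Let tile $i$ consist of the tuples that occur at $i$
or have a short gap containing $i$, each visiting itself. If a tuple occurs at two
positions, so do its prefixes. Hence this set is closed under prefixes, and the
fronts are closed under ancestors. Give short gaps urgent states. Their tags
determine the tuple, so the states in a front are distinct.

All other gaps need colours. Say that a gap which begins at an occurrence $i$
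conflicts with each gap that ends at an occurrence in $i+1,\dots,i+r$. A gap that
is not short does not conflict with itself, and it is in conflict with at most
$2r|A|$ others. So a greedy colouring satisfies (L1). Let $\Xi$, $H_v$ and $G$
contain exactly the true formulae, and let $\mu$ evolve by (L3) from an arbitrary
value. Then claims coincide with truth, and (L2) and (L4) hold. First gaps have
initial states and last gaps have final states. A tuple that occurs infinitely
often meets infinitely many accepting nodes, because every true $\U^=$-formula is
eventually fulfilled.

\emph{From a run to a model.} Take an accepting run with embeddings $e_i$ and an
annotation with maps $\lambda_i$. Let $w$ have the annotated letters and
$w_i[x]=e_i(\lambda_i(x))$. The occurrences of a tuple are its visits by reading
nodes. By (L1), the first and last visits are reading, and a tuple that is visited
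infinitely often is read infinitely often. Idle nodes keep $G$, so each gap has a
well-defined set $G$. By the condition on colours, two consecutive occurrences at
distance at most $r$ are joined by links. So the procedure in (L4) finds the
reading node for $w_i[x]$ in tile $i+h$ if there is one, and otherwise the set $G$
of the gap containing $i+h$.

We show by induction on formulae that all claims are true, including the claims
that members of $G$ hold in their gap. Boolean and LTL operators are monotone, and
the claims about $@y$ are exact since embeddings are injective. The quantifier is
handled by (L4). The unary class operators are handled by (L2) and the definition
of initial and final states. By (L2), the claim of a binary class formula is passed
from one occurrence to the next in its direction until it is discharged. This
suffices for the weak operators. A claim of $\Si^=$ must be discharged, since it
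cannot enter the first gap. A claim of $\U^=$ cannot enter a last gap. Nor can it
be passed on forever: the component $\mu$ would eventually be stuck, and the tuple
would meet only finitely many accepting nodes. Hence $w$ is a model of $\varphi$.

\emph{The restrictions.} Without strong past formulae, all non-urgent states are
initial. Without strong future formulae, all non-urgent states are final and all
nodes are accepting. Thinness is vacuous for $k=1$, and for $r=0$ there are no
urgent states. For $r=1$ there are no idle nodes, so over a broom each tile has
one node on every level below $k$.\qed
\end{proof}

We can now put the pieces together.

\begin{theorem}[Classification]\label{thm:main}
Let $A$ be a tree order of depth $k$ and let $r\ge0$.
\begin{enumerate}
\item Over infinite words, satisfiability of $\ND+(A,r)$ and of $\ND\to(A,r)$ is
decidable if $(A,r)$ is narrow, and $\Pi^0_1$-complete otherwise.
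\item For $k\ge2$, the decidable problems in~1 are equivalent to coverability in
$k$-NCS under elementary reductions. The same holds over finite words, without any
condition on $r$ or on the shape of $A$, for each of $\ND+$, $\ND\to$, $\ND-$ and
$\ND\gets$.
\item For $k\ge2$ and over infinite words, satisfiability is
$\Sigma^0_1$-complete for $\ND-(A,r)$ and $\ND\gets(A,r)$, and
$\Sigma^1_1$-complete for $\NDLTL(A,r)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bounds are Theorem~\ref{thm:lower} and Lemma~\ref{lem:ncs-lower}. For the
upper bounds, build $\cT_\varphi$ by Lemma~\ref{lem:translation}. Over finite words
apply Lemma~\ref{lem:finite}. Over infinite words, for narrow $(A,r)$ and
$\varphi\in\ND\to$, restrict the language of $\cT_\varphi$ to infinite words and
apply Theorem~\ref{thm:witness}, followed by Lemma~\ref{lem:finite}. The bounds
$\Pi^0_1$ and $\Sigma^0_1$ follow from Lemma~\ref{lem:arith}. Finally,
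satisfiability of \NDLTL{} is in $\Sigma^1_1$, since we may take
$\Delta=\mathbb N$ and being a model is an arithmetical property of a word.\qed
\end{proof}

\begin{corollary}\label{cor:complexity}
The problems in Theorem~\ref{thm:main}(2) are in $\mathbf F_{\Omega_k}$ and are
$\mathbf F_{\Omega_{\lfloor k/2\rfloor}}$-hard. They are
$\mathbf F_{\varepsilon_0}$-complete when $A$ and $r$ are part of the input. At
depth one, satisfiability of $\ND\to$ over infinite words is in
\textsc{2ExpSpace}.
\end{corollary}

\begin{proof}
Our reductions are elementary uniformly in $A$ and $r$, so the bounds of~\cite{BS,DT}
transfer. At depth one, enumerate the plans. Each language \eqref{eq:depth1} has an
automaton of size polynomial in $\cT_\varphi$. By Lemma~\ref{lem:finite}
and~\cite{Rackoff}, its realisability can be tested in space exponential in
$\cT_\varphi$.\qed
\end{proof}

In particular, the \textsc{2ExpSpace} bound of~\cite{DHLT} for the future fragment
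of BD-LTL over infinite words is correct, although its proof there also relies on
the simulation discussed in Remark~\ref{rem:gap}.

\begin{thebibliography}{10}

\bibitem{AH}
Alur, R., Henzinger, T.A.: A really temporal logic. J. ACM 41(1) (1994)

\bibitem{BS}
Balasubramanian, A.R., Schmidt, F.: The complexity of nested reset counter
systems. In: LICS 2026. arXiv:2605.14850

\bibitem{BjS}
Bj\"orklund, H., Schwentick, T.: On notions of regularity for data languages.
Theor. Comput. Sci. 411 (2010)

\bibitem{BDMSS}
Boja\'nczyk, M., David, C., Muscholl, A., Schwentick, T., Segoufin, L.:
Two-variable logic on data words. ACM Trans. Comput. Log. 12(4) (2011)

\bibitem{CMO}
Cotton-Barratt, C., Murawski, A.S., Ong, C.-H.L.: Weak and nested class memory
automata. In: LATA 2015. arXiv:1409.1136

\bibitem{DHLT}
Decker, N., Habermehl, P., Leucker, M., Thoma, D.: Ordered navigation on
multi-attributed data words. In: CONCUR 2014, LNCS 8704. Numbering as in
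arXiv:1404.6064

\bibitem{DT}
Decker, N., Thoma, D.: On Freeze LTL with ordered attributes. In: FoSSaCS 2016.
arXiv:1504.06355

\bibitem{DFP}
Demri, S., Figueira, D., Praveen, M.: Reasoning about data repetitions with
counter systems. Log. Methods Comput. Sci. 12(3) (2016)

\bibitem{DL}
Demri, S., Lazi\'c, R.: LTL with the freeze quantifier and register automata.
ACM Trans. Comput. Log. 10(3) (2009)

\bibitem{KSZ}
Kara, A., Schwentick, T., Zeume, T.: Temporal logics on words with multiple data
values. In: FSTTCS 2010. arXiv:1010.1139

\bibitem{Mayr}
Mayr, R.: Undecidable problems in unreliable computations. Theor. Comput. Sci.
297 (2003)

\bibitem{MH}
Miyano, S., Hayashi, T.: Alternating finite automata on $\omega$-words. Theor.
Comput. Sci. 32 (1984)

\bibitem{OW}
Ouaknine, J., Worrell, J.: On metric temporal logic and faulty Turing machines.
In: FoSSaCS 2006

\bibitem{Rackoff}
Rackoff, C.: The covering and boundedness problems for vector addition systems.
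Theor. Comput. Sci. 6 (1978)

\bibitem{Schmitz}
Schmitz, S.: Complexity hierarchies beyond elementary. ACM Trans. Comput. Theory
8(1) (2016)

\end{thebibliography}

\appendix

\section{Ordered Navigation with Bounded Shifts}\label{apx:lower}

\begin{proof}[Lemma~\ref{lem:rounds}]
Let $\mathit{Copy}(D)=\{\dec_c\inc_c\mid c\in D\}^*$. An increment, a decrement
and a zero test of $c$ are described by the rounds in
$\inc_c\,\mathit{Copy}(C)\,\#$, $\dec_c\,\mathit{Copy}(C)\,\#$ and
$\mathit{Copy}(C\setminus\{c\})\,\#$, respectively. With factors
$\dec_c\inc_{c'}$ and $\dec_c\inc_c\inc_{c'}$, one round can also move or add a
whole counter to another. So a B\"uchi automaton can describe any counter program
in which each round leads correctly from $\mathbf a_n$ to $\mathbf b_n$. An
\emph{error} is a difference between $\mathbf b_{n-1}$ and $\mathbf a_n$.

Exact words are error-free computations. It is $\Sigma^1_1$-hard to decide whether
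a nondeterministic two-counter machine has a computation that visits its initial
state infinitely often~\cite{AH}. This settles the third claim.

For the other two we use the budget arguments of~\cite{Mayr,OW,DL}. Let $M$ be a
deterministic machine with counters $c_1,c_2$, started at zero. Add counters $f$
and $u$, and call $c_1+c_2+f+u$ the \emph{stock}. A \emph{trial} simulates $M$ from
its initial state until $M$ halts or $f$ is found to be zero. Each simulated step
takes one unit from $f$. An increment moves this unit to its counter. Any other
step moves it to $u$, together with the unit removed by a decrement. Rounds of a
trial thus preserve the stock. A trial that starts with the whole stock $m$ in $f$,
and has no errors on these four counters, simulates $M$ correctly for up to $m$
steps.

\emph{Lossy words.} The program writes an arbitrary value to $f$ and then repeats
trials. It blocks unless $M$ halts in the trial. After each trial, an accepting
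round moves the stock to $f$. If $M$ halts, there is an exact accepted word.
Conversely, in a lossy accepted word the stock is eventually constant. From then on
the trials have no errors, so $M$ halts.

\emph{Gainy words.} We use one more counter $g$. The accepting round increments
$g$, moves the stock to $f$, and adds the new value of $g$ to $f$. It is followed
by \emph{iterations}. An iteration is a trial, which blocks if $M$ halts, and one
more round. That round either finds the stock to be zero and returns to the
accepting round, or moves all but one unit of the stock to $f$ and starts the next
iteration. If $M$ does not halt, there is an exact accepted word.

Suppose that $M$ halts after $N$ steps, and consider a gainy word. The
$(N+1)$-st accepting round writes a stock of at least $N+1$. Before the next
accepting round the stock has to drop to zero. An iteration lowers it by at most
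one, and does so only if there is no error on the four counters. So some iteration
starts with stock $N+1$ and has no such error. In this iteration $M$ halts and the
program blocks. Hence no gainy word is accepted.\qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:ncs-lower}]
Let $x_1<\dots<x_k$ be a chain in $A$. Each position carries one rule of the NCS.
An LTL formula says that the first rule starts with root label $q_{\mathrm{in}}$,
that consecutive rules agree on the root label, and that the last rule produces
$q_{\mathrm f}$. Let $\mathit{out}_{l,q}$ be the disjunction of the rules whose
right side has $q$ at index $l$. For each rule $\rho$ with left side
$(p_0,\dots,p_m)$ and each $l\in[k]$, add the conjunct
\[
\G\bigl(\rho\to\C^0_{x_l}\Y^=(@x_l\land\mathit{out}_{l,p_l})\bigr)
\ \text{ if }l\le m,\qquad
\G\bigl(\rho\to\C^0_{x_l}\neg\Y^=\top\bigr)\ \text{ if }l>m.
\]
A covering run gives a model as follows. Every node receives a new value when it
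is created. At each step, the attributes $x_1,x_2,\dots$ list the values on the
path that is rewritten or created, and all remaining values are fresh.

Conversely, take a finite model and a prefix of it. A tuple of length $l$ is
\emph{present} if it has been the $x_l$-tuple of a position in the prefix, and the
rule at the last such position has an entry of index $l$ on its right side. This
entry is its label. The present tuples all of whose non-empty prefixes are present
form a tree below the root. By the conjuncts above, the next rule finds its left
side along the first $m$ tuples of the next position, and the longer tuples of
that position are new. So the tree changes exactly by an application of this rule,
and the model describes a covering run.

Reversing the word and exchanging past and future gives a formula of $\ND+(A,0)$.
For infinite words, let the LTL part require that the reversed sequence of rules
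be followed by infinitely many positions without a rule. These positions can be
given fresh values. They never satisfy $\mathit{out}_{l,q}$, so the argument is
unchanged.\qed
\end{proof}

\section{Deciding Satisfiability for Narrow Pairs}\label{apx:upper}

\begin{proof}[Lemma~\ref{lem:arith}]
Let $\cA$ be a B\"uchi automaton for the infinite words of $L$, with a single
initial state $p_0$. We consider pairs $(p,c)$ of a state of $\cA$ and a
configuration, up to renaming of values. After any step at most $|U|$ tuples are
urgent, so we only admit such configurations. Let $(p,c)\preceq(p,c')$ if, after
renaming, $c$ is a restriction of $c'$ that contains all urgent tuples of $c'$.
Forests of bounded height over finitely many labels are well-quasi-ordered by
root-preserving embedding, by repeated use of Higman's lemma. Since the number of
urgent tuples is bounded, $\preceq$ is a well-quasi-order.

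\emph{Prefix-closed automata.} Every infinite run is accepting, so only the B\"uchi
condition of $\cA$ matters. A step from a pair can be imitated from any larger
pair, by leaving the extra tuples untouched. Hence an infinite word is accepted iff
some finite run from $(p_0,\emptyset)$ passes through $(p,c)$ and later through
$(p,c')\succeq(p,c)$, for a B\"uchi state $p$. This condition is in $\Sigma^0_1$.

\emph{Suffix-closed automata.} We allow a visit that leaves a tuple in a final
state to \emph{retire} it. Retirement is recorded in the label and forbids further
visits. A \emph{lap} is a non-empty finite run that ends in a B\"uchi state of
$\cA$, and in which each unretired tuple of the first configuration is retired or
visited by an accepting node. An infinite word is accepted iff there is an infinite
sequence of laps from $(p_0,\emptyset)$. For the direction from left to right,
retire each tuple that is visited finitely often at its last visit.

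A step from a pair can be imitated from any \emph{smaller} pair with the same
embedding. The missing tuples have non-urgent states, which are initial, so they
can be created when they are visited. The resulting pairs are again related by
$\preceq$, and a lap is imitated by a lap. Therefore the set $D_n$ of pairs that
admit $n$ consecutive laps is downward closed. The chain
$D_0\supseteq D_1\supseteq\dots$ becomes stationary, say $D_N=D_{N+1}$, and then
every pair in $D_N$ has a lap into $D_N$. So an infinite word is accepted iff
$(p_0,\emptyset)\in D_n$ for all $n$.

It remains to decide this membership for a given $n$. Add the number of completed
laps to the control state, and mark the tuples that still have to be served in the
current lap. Extend $\preceq$ by letting an unmarked label lie below the same label
with a mark. This is again a well-quasi-order, and smaller pairs still imitate
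larger ones. In a shortest run that completes $n$ laps, no pair is therefore above
an earlier one. The system is finitely branching up to renaming. By K\"onig's lemma
there are only finitely many runs with this property, and we can enumerate
them.\qed
\end{proof}

\end{document}
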